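\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\def\X{{\mathcal X}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\Tr{{\rm Tr}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof that the Girsanov and Kolmogorov expansions for SPDEs coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Luo and Ricci proved that expanding the Girsanov density of a semilinear SPDE and iterating its mild Kolmogorov equation produce the same series. We prove this by comparing characteristic functions. The argument uses no backward equation, no It\^o formula in Hilbert space and no limit at the terminal time, and the drift and the initial datum need not be continuous. We also give a short proof of their well posedness theorem for unbounded drifts.
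\end{abstract}

\section{Introduction}

Let $H$ be a real separable Hilbert space with inner product $\<\cdot,\cdot\>$ and norm $|\cdot|$. We study the equation
\begin{equation}\label{spde}
\d X_t=(AX_t+B(X_t))\,\d t+Q^{1/2}\,\d W_t,\qquad X_0=x,
\end{equation}
where $B:H\to H$ is Borel, $Q$ is a bounded, self-adjoint, nonnegative and injective operator, and $W$ is a cylindrical Wiener process on a filtered space $(\Omega,\F,\F_t,\P)$ satisfying the usual conditions. For $B=0$ the solution is the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
Z_t=Z^x_t=e^{tA}x+\int_0^t e^{(t-s)A}Q^{1/2}\,\d W_s,
\end{equation}
with covariance $Q_t=\int_0^t e^{sA}Qe^{sA^*}\,\d s$ and semigroup $S_tf(x)=\E f(Z^x_t)$. We put $\Lambda(t)=Q_t^{-1/2}e^{tA}$ and write $\|\cdot\|$ for the operator norm.

The Kolmogorov equation of \eqref{spde} with initial datum $\phi$ has the mild form
\begin{equation}\label{mild}
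u(t)=S_t\phi+(Vu)(t),\qquad (Vu)(t):=\int_0^t S_{t-s}\<B,Du(s)\>\,\d s.
\end{equation}
Iterating it gives the series $\sum_n v_n$, where
\begin{equation}\label{iteration}
v_0(t)=S_t\phi,\qquad v_{n+1}=Vv_n.
\end{equation}
In \cite{FLR1} these terms were expressed through the weights
\begin{equation}\label{xi}
\xi_{s,t}=\big\<\Lambda(t-s)B(Z_s),\,Q_{t-s}^{-1/2}\big(Z_t-e^{(t-s)A}Z_s\big)\big\>,\qquad 0\le s<t.
\end{equation}
With $\Delta_n(t)=\{0<r_1<\dots<r_n<t\}$, the formula is
\begin{equation}\label{explicit}
v_n(t,x)=\int_{\Delta_n(t)}\E\big[\phi(Z_t)\,\xi_{r_1,r_2}\xi_{r_2,r_3}\cdots\xi_{r_n,t}\big]\,\d r,\qquad n\ge1.
\end{equation}

The Girsanov transform leads to a second series. Set
$$\psi_t=Q^{-1/2}B(Z_t),\qquad L_t=\int_0^t\<\psi_s,\d W_s\>,\qquad M_t=\exp\Big(L_t-\frac12\int_0^t|\psi_s|^2\,\d s\Big).$$
The transition semigroup of \eqref{spde} is $P_t\phi(x)=\E[\phi(Z_t)M_t]$. Iterating $M_t=1+\int_0^tM_s\,\d L_s$ expands it into the terms $I_n(t,x)=\E[\phi(Z_t)M^{(n)}_t]$, where
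\begin{equation}\label{Mn}
M^{(0)}_t=1,\qquad M^{(n)}_t=\int_0^tM^{(n-1)}_s\,\d L_s.
\end{equation}
To compare the two series, define in parallel
\begin{equation}\label{Rn}
R^{(0)}_t=1,\qquad R^{(n)}_t=\int_0^tR^{(n-1)}_s\,\xi_{s,t}\,\d s,
\end{equation}
so that the right hand side of \eqref{explicit} is $\E[\phi(Z_t)R^{(n)}_t]$. Our assumptions are as follows.

\begin{hypothesis}\label{hyp}
\begin{itemize}
\item[\rm(i)] $A$ generates a strongly continuous semigroup $e^{tA}$ on $H$.
\item[\rm(ii)] $\Tr Q_t<\infty$ for all $t>0$.
\item[\rm(iii)] $e^{tA}(H)\subset Q_t^{1/2}(H)$, so that $\Lambda(t)$ is bounded, for all $t>0$.
\item[\rm(iv)] $\int_0^t\|\Lambda(s)\|\,\d s<\infty$ for all $t>0$.
\item[\rm(v)] $B(H)\subset Q^{1/2}(H)$, and $|Q^{-1/2}B(y)|\le C(1+|y|)$ for all $y\in H$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{main}
Under Hypothesis \ref{hyp}, for all $n\ge0$, $t>0$ and $x\in H$,
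\begin{equation}\label{conditional}
\E\big[M^{(n)}_t\,\big|\,Z_t\big]=\E\big[R^{(n)}_t\,\big|\,Z_t\big].
\end{equation}
If moreover $B$ and $\phi$ are bounded and Borel, then \eqref{explicit} holds and $I_n(t,x)=v_n(t,x)$.
\end{theorem}

The last assertion is the main theorem of Flandoli, Luo and Ricci \cite[Theorem 1.3]{FLR2}, who assume in addition that $B$ and $\phi$ are uniformly continuous. Their proof adapts the finite dimensional one of Kohatsu-Higa and Y\^uki \cite[Theorem 3.1]{KY}, and it is the only earlier proof in Hilbert space that we know. It solves a backward Kolmogorov equation and applies the infinite dimensional It\^o formula to the solution up to a time $t_0<t$. It then lets $t_0\uparrow t$ by means of a tightness lemma, and carries uniform continuity through an induction on $n$.

We avoid these steps by making \eqref{conditional}, which does not involve $\phi$, the statement of the induction. It then suffices to test against $e^{\ii\<h,Z_t\>}$, which is the terminal value of an explicit bounded scalar martingale. The induction step becomes the chain of three equalities \eqref{chain}. No regularity property of $S_t$ enters the proof of \eqref{conditional}; the usual gradient formula is needed only to pass from \eqref{iteration} to \eqref{explicit}.

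The ingredients are classical. Exponential test functions are a standard tool for Ornstein--Uhlenbeck operators \cite{DaPrato}. The computation behind \eqref{chain} is a case of Gaussian integration by parts, of the kind used in the initial enlargement of a Brownian filtration \cite[Chapter 12]{Yor}. In fact $\xi_{s,t}\,\d s$ is the drift that $\d L_s$ acquires when $Z_t$ is known; compare the Ornstein--Uhlenbeck bridge of Goldys and Maslowski \cite[Section 3]{GM}. We use no result from these theories.

The second theorem of \cite{FLR2} concerns unbounded drifts, and we reprove it as well. It replaces (ii), (iv) and (v) with the following conditions.

\begin{hypothesis}\label{hyp2}
\begin{itemize}
\item[\rm(ii$'$)] $Q_\infty=\int_0^\infty e^{sA}Qe^{sA^*}\,\d s$ exists and has finite trace. Let $\mu$ be the centered Gaussian measure with this covariance.
\item[\rm(iv$'$)] $\|\Lambda(t)\|\le C_\delta t^{-\delta}$ for some $\delta\in(0,1)$ and all $t>0$.
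\item[\rm(v$'$)] $\phi\in L^{p_0}(H,\mu)$ with $p_0>1$, and $|B(y)|\le C(1+|y|^\beta)$ with $0<\beta<2(1-\delta)$.
\end{itemize}
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 1.5]{FLR2}}]\label{second}
Assume {\rm(i)}, {\rm(iii)} and Hypothesis \ref{hyp2}. Let $\bar p\in(1,p_0)$ and $T>0$. Then \eqref{mild} has exactly one solution with $u\in C([0,T],L^{\bar p}(H,\mu))$ and $t^\delta Du(t)\in C([0,T],L^{\bar p}(H,\mu;H))$.
\end{theorem}

Theorems \ref{main} and \ref{second} are proved in Sections \ref{sec-Girsanov} and \ref{sec-unbounded}, respectively. The appendix records an elementary Gaussian moment bound.

\section{The Girsanov expansion and proof of Theorem \ref{main}}\label{sec-Girsanov}

We assume Hypothesis \ref{hyp} and fix $x\in H$ and an arbitrary $T>0$. Section \ref{sub-prep} checks that \eqref{Mn} and \eqref{Rn} are well defined, and Section \ref{sub-proof} proves the theorem. Section \ref{sub-sum}, which the proof does not need, identifies the sum of the series.

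\subsection{The terms of the two expansions}\label{sub-prep}

We work with a predictable version of $Z$. By \eqref{OU}, the increment $Y_{s,t}=Z_t-e^{(t-s)A}Z_s$ is centered Gaussian with covariance $Q_{t-s}$ and is independent of $\F_s$. Since $Q$ is injective, so is $Q_{t-s}$. As usual, $k\mapsto\<k,Q_{t-s}^{-1/2}Y_{s,t}\>$ denotes the isometry from $H$ into $L^2(\Omega)$ that extends $Q_{t-s}^{1/2}h\mapsto\<h,Y_{s,t}\>$. Accordingly, $\xi_{s,t}$ is the $L^2(\Omega)$-limit of $\<(Q_{t-s}+\eps)^{-1}e^{(t-s)A}B(Z_s),Y_{s,t}\>$ as $\eps\downarrow0$, and we may take it jointly measurable in $(s,t,\omega)$.

It follows that, conditionally on $\F_s$, the pair $(\xi_{s,t},\<h,Y_{s,t}\>)$ is centered Gaussian for each $h\in H$, with
\begin{equation}\label{cov}
\E\big[\xi_{s,t}^2\,\big|\,\F_s\big]=|\Lambda(t-s)B(Z_s)|^2,\qquad
\E\big[\xi_{s,t}\<h,Y_{s,t}\>\,\big|\,\F_s\big]=\<h,e^{(t-s)A}B(Z_s)\>.
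\end{equation}

For $2\le p<\infty$ and a process $G$, write $m_p(G)=\sup_{t\le T}\|G_t\|_{L^p(\Omega)}$. By (v) and Lemma \ref{gauss} we have $m_p(\psi)<\infty$. As $B(Z_s)=Q^{1/2}\psi_s$, \eqref{cov} gives $\|\xi_{s,t}\|_{L^p(\Omega)}\le C_p\|\Lambda(t-s)\|$ for $s<t\le T$. The inequalities of Burkholder--Davis--Gundy, Minkowski and H\"older now yield
$$m_p(M^{(n)})\le C'_p\sqrt T\,m_{2p}(\psi)\,m_{2p}(M^{(n-1)}),\qquad
m_p(R^{(n)})\le C_{2p}\,m_{2p}(R^{(n-1)})\int_0^T\|\Lambda(s)\|\,\d s.$$
By induction, every moment of the adapted processes $M^{(n)}$ and $R^{(n)}$ is bounded on $[0,T]$. These bounds and (iv) justify the uses of the It\^o isometry and of Fubini's theorem below.

\subsection{Proof of Theorem \ref{main}}\label{sub-proof}

For $t\in(0,T]$, $h\in H$ and $0\le s\le t$, put
\begin{gather*}
a_s=Q^{1/2}e^{(t-s)A^*}h,\qquad c_s=\<a_s,\psi_s\>=\<h,e^{(t-s)A}B(Z_s)\>,\\
N_s=\E\big[e^{\ii\<h,Z_t\>}\,\big|\,\F_s\big]=\exp\Big(\ii\<h,e^{(t-s)A}Z_s\>-\frac12\int_s^t|a_r|^2\,\d r\Big).
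\end{gather*}
Note that $|N_s|\le1$, and that \emph{$c_s$ and $N_s$ are Borel functions of $Z_s$}.

\begin{lemma}\label{key}
We have
\begin{align}
N_t&=N_0+\ii\int_0^tN_s\<a_s,\d W_s\>,\label{key1}\\
\E[N_t\,\xi_{s,t}\,|\,\F_s]&=\ii\,c_sN_s,\qquad 0\le s<t.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{OU}, $\<h,e^{(t-s)A}Z_s\>=\<h,e^{tA}x\>+\int_0^s\<a_r,\d W_r\>$, so \eqref{key1} is the one dimensional It\^o formula. Next, a centered Gaussian pair $(\xi,\eta)$ satisfies $\E[\xi e^{\ii\eta}]=\ii\,\E[\xi\eta]\,\E e^{\ii\eta}$; to see this, differentiate $\E e^{\ii(\eta+\lambda\xi)}=e^{-\E(\eta+\lambda\xi)^2/2}$ at $\lambda=0$. Apply this identity to $(\xi_{s,t},\<h,Y_{s,t}\>)$ conditionally on $\F_s$, where the covariance is $c_s$ by \eqref{cov}. Multiplying by $e^{\ii\<h,e^{(t-s)A}Z_s\>}$ gives \eqref{key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the identity \eqref{conditional}.} It is trivial for $n=0$. Suppose it holds for $n-1$ at all times in $(0,T]$. Then
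\begin{equation}\label{chain}
\E\big[N_tM^{(n)}_t\big]
=\ii\int_0^t\E\big[c_sN_sM^{(n-1)}_s\big]\,\d s
=\ii\int_0^t\E\big[c_sN_sR^{(n-1)}_s\big]\,\d s
=\E\big[N_tR^{(n)}_t\big].
\end{equation}
The first equality is the It\^o isometry applied to \eqref{key1} and \eqref{Mn}; the constant $N_0$ contributes nothing since $\E M^{(n)}_t=0$. The second is the induction hypothesis, which applies because $c_sN_s$ is a function of $Z_s$. The third follows from \eqref{key2} and \eqref{Rn}, because $R^{(n-1)}_s$ is $\F_s$-measurable.

Now $N_t=e^{\ii\<h,Z_t\>}$ and $h$ is arbitrary. So \eqref{chain} says that the finite signed Borel measure
$$E\longmapsto\E\big[{\bf 1}_E(Z_t)\big(M^{(n)}_t-R^{(n)}_t\big)\big]$$
on $H$ has zero Fourier transform. Finite Borel measures on a separable Hilbert space are determined by their Fourier transforms, so this measure vanishes. This is \eqref{conditional}.

In particular, for every bounded Borel $\phi$, the Girsanov term $I_n(t,x)$ equals $\E[\phi(Z_t)R^{(n)}_t]$, which is the right hand side of \eqref{explicit}.

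\emph{Step 2: the formula \eqref{explicit}.} This is \cite[Corollary 2.10]{FLR1}; we prove it to keep the argument self-contained. We use the classical gradient formula \cite[Proposition 2.28]{DaPrato}: under (i)--(iii), if $f$ is bounded and Borel and $t>0$, then $S_tf\in C^1_b(H)$ and
\begin{equation}\label{gradient}
\<k,DS_tf(y)\>=\E\big[f(Z^y_t)\big\<\Lambda(t)k,Q_t^{-1/2}(Z^y_t-e^{tA}y)\big\>\big],\qquad k,y\in H.
\end{equation}
In particular $\|DS_tf\|_\infty\le\|\Lambda(t)\|\,\|f\|_\infty$. Let $B$ and $\phi$ be bounded, and set $K_tf=\<B,DS_tf\>$. We claim that, pointwise on $H$,
\begin{equation}\label{Dyson}
v_n(t)=\int_{\Delta_n(t)}S_{r_1}K_{r_2-r_1}\cdots K_{t-r_n}\phi\,\d r,\qquad n\ge1.
\end{equation}
For $n=1$ this is \eqref{iteration} with $r_1=t-s$. Assume it for some $n$. The supremum norm of the gradient of the integrand has integral at most $\|\phi\|_\infty\|B\|_\infty^n$ times the $(n+1)$-fold convolution of $\|\Lambda(\cdot)\|$ at $t$. By (iv), this convolution is locally integrable on $[0,\infty)$. We may therefore differentiate under the integral at almost every time, and \eqref{iteration} gives
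$$v_{n+1}(t)=\int_0^t\int_{\Delta_n(s)}S_{t-s}K_{r_1}K_{r_2-r_1}\cdots K_{s-r_n}\phi\,\d r\,\d s.$$
In the variables $(t-s,\,t-s+r_1,\dots,t-s+r_n)\in\Delta_{n+1}(t)$, this is \eqref{Dyson} for $n+1$.

Finally, \eqref{gradient} and the independence of $Y_{s,t}$ from $\F_s$ give
\begin{equation}\label{Markov}
\E[f(Z_t)\,\xi_{s,t}\,|\,\F_s]=K_{t-s}f(Z_s)
\end{equation}
for bounded Borel $f$. Conditioning successively on $\F_{r_n},\dots,\F_{r_1}$ turns the integrand of \eqref{explicit} into that of \eqref{Dyson}, evaluated at $x$. Hence \eqref{explicit} holds, and $I_n=v_n$ by Step 1.
\end{proof}

\subsection{The sum of the series}\label{sub-sum}

In \cite[Proposition 2.3]{FLR2} the Girsanov series is summed when $Q^{-1/2}B$ is bounded. Lemma \ref{key} also covers linear growth. For finite dimensional versions of the identity \eqref{Duhamel} below, see \cite{Makhlouf} and \cite[Theorem 3.1]{TT}.

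\begin{proposition}\label{sum}
Assume Hypothesis \ref{hyp}, and let $B$ and $\phi$ be bounded and Borel. Then $\sum_nI_n(t,x)$ converges to $P_t\phi(x)$ uniformly on $[0,T]\times H$.
\end{proposition}

\begin{proof}
By (v) and Lemma \ref{gauss}, $\sup_{t\le T}\E e^{\eps|\psi_t|^2}<\infty$ for some $\eps>0$. This condition implies $\E M_T=1$ by \cite[Proposition 10.17]{DPZ}, so $M$ is a martingale on $[0,T]$.

Let $G$ be bounded and predictable. As in \eqref{chain}, Lemma \ref{key} gives
$$\E\Big[N_t\int_0^tG_s\,\d L_s\Big]=\ii\int_0^t\E[c_sN_sG_s]\,\d s=\E\Big[N_t\int_0^tG_s\,\xi_{s,t}\,\d s\Big].$$
By Fourier uniqueness the outer terms remain equal when $N_t$ is replaced with $f(Z_t)$, for any bounded Borel $f$. Take $G_s=M_s{\bf 1}_{\{s\le\tau_m\}}$, where $\tau_m=\inf\{s:M_s\ge m\}$. By \eqref{Markov},
$$\E\big[f(Z_t)(M_{t\wedge\tau_m}-1)\big]=\int_0^t\E\big[{\bf 1}_{\{s\le\tau_m\}}M_s\,K_{t-s}f(Z_s)\big]\,\d s.$$
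Let $m\to\infty$. On the left, $M_{t\wedge\tau_m}\to M_t$ in $L^1(\Omega)$. On the right, the integrand is dominated by $M_s\|B\|_\infty\|f\|_\infty\|\Lambda(t-s)\|$. We obtain
\begin{equation}\label{Duhamel}
P_tf=S_tf+\int_0^tP_sK_{t-s}f\,\d s.
\end{equation}
Iterating this identity and using \eqref{Dyson} and Theorem \ref{main}, we find
$$P_t\phi-\sum_{j=0}^{n-1}I_j(t)=\int_{\Delta_n(t)}P_{r_1}K_{r_2-r_1}\cdots K_{t-r_n}\phi\,\d r.$$
The increments $r_2-r_1,\dots,t-r_n$ add up to at most $T$. Hence, for every $\lambda>0$, the right hand side is bounded in absolute value by
$$\|\phi\|_\infty\,e^{\lambda T}\Big(\|B\|_\infty\int_0^Te^{-\lambda s}\|\Lambda(s)\|\,\d s\Big)^n.$$
By (iv), the quantity in parentheses is less than $1$ when $\lambda$ is large.
\end{proof}

\section{Kolmogorov equations with an unbounded drift}\label{sec-unbounded}

We now work under the assumptions of Theorem \ref{second}. Put $\alpha=1-\delta$, and write $\|\cdot\|_p$ for the $L^p(\mu)$ norm of real or $H$-valued functions.

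The idea is the following. Each application of $V$ loses some integrability through H\"older's inequality. In \cite{FLR2} the total loss is spread over one infinite sequence of exponents, which must serve all the iterates. We keep their use of H\"older's inequality and Beta integrals, but to estimate $V^n$ we divide the loss into $n$ equal parts. This is Ovsyannikov's device for scales of Banach spaces \cite{Ovs}. A single bound on $V^n$ then gives both existence and uniqueness.

\subsection{Preparations and one step of the iteration}

We need two standard facts for $1<p<\infty$; see \cite[Theorem 10.1.5 and Proposition 10.3.1]{DPZ02}. First, $S_t$ is a strongly continuous contraction semigroup on $L^p(H,\mu)$. Second, for $t>0$ it maps $L^p(H,\mu)$ into the Sobolev space $W^{1,p}(H,\mu)$, and \eqref{gradient} holds $\mu$-a.e.\ for $f\in L^p(H,\mu)$.

Let $\gamma_p$ be the $L^{p/(p-1)}$ norm of a standard normal variable. H\"older's inequality in \eqref{gradient} gives $|DS_tf|\le\gamma_p\|\Lambda(t)\|(S_t|f|^p)^{1/p}$. Set $J_t=t^\delta DS_t$ for $t>0$, and $J_0=0$. Since $\mu$ is invariant for $S_t$,
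\begin{equation}\label{smoothing}
\|S_tf\|_p+\|J_tf\|_p\le\kappa_p\|f\|_p,\qquad\kappa_p:=1+C_\delta\gamma_p,
\end{equation}
and $\kappa_p$ is nonincreasing in $p$.

The map $t\mapsto J_tf$ is continuous from $[0,T]$ to $L^p(H,\mu;H)$. For $t>0$ this follows from $DS_t=DS_\eps S_{t-\eps}$ with $0<\eps<t$. At $t=0$ it holds for $f\in C^1_b(H)$, because $|DS_tf|\le\|e^{tA}\|\,\|Df\|_\infty$, and it extends to all $f$ by density and \eqref{smoothing}.

Let $\X_p$ be the space of all $u\in C([0,T],L^p(H,\mu))$ such that $u(t)\in W^{1,p}(H,\mu)$ for $t>0$ and $t^\delta Du(t)$ extends to an element of $C([0,T],L^p(H,\mu;H))$. Since $D$ is closed, $\X_p$ is a Banach space under the norm
$$\|u\|_{\X_p}=\sup_{t\le T}\,[u]_p(t),\qquad [u]_p(t):=\|u(t)\|_p+\|t^\delta Du(t)\|_p.$$
The preceding remarks show that $v_0\in\X_p$ for $1<p<p_0$.

\begin{lemma}\label{one-step}
Let $1<r<p<\infty$ and $1/q=1/r-1/p$. Then $V$ maps $\X_p$ into $\X_r$, and
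$$[Vu]_r(t)\le C_B\,\kappa_r\,q^{\beta/2}\,t^\alpha\int_0^1\theta^{\alpha-1}(1-\theta)^{\alpha-1}\,[u]_p(t\theta)\,\d\theta,$$
where $C_B$ depends only on the constants in {\rm(v$'$)} and on $\Tr Q_\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{gauss} with $m=\beta q$ gives $\|B\|_q\le C_Bq^{\beta/2}$. By H\"older's inequality, $g(s)=\<B,s^\delta Du(s)\>$ belongs to $C([0,T],L^r(H,\mu))$ and $\|g(s)\|_r\le C_Bq^{\beta/2}[u]_p(s)$. By \eqref{smoothing}, the integral defining $Vu(t)$ converges in $W^{1,r}(H,\mu)$. The substitution $s=t\theta$ gives
\begin{align*}
Vu(t)&=t^\alpha\int_0^1\theta^{-\delta}\,S_{t(1-\theta)}\,g(t\theta)\,\d\theta,\\
t^\delta DVu(t)&=t^\alpha\int_0^1\theta^{-\delta}(1-\theta)^{-\delta}\,J_{t(1-\theta)}\,g(t\theta)\,\d\theta.
\end{align*}
Both expressions are continuous on $[0,T]$ by dominated convergence. The estimate follows from \eqref{smoothing} and $(1-\theta)^{-\delta}\ge1$.
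\end{proof}

\subsection{The general iterate and proof of Theorem \ref{second}}

\begin{proposition}\label{powers}
For $1<r<p<\infty$ there is a constant $C$ such that
$$\|V^nu\|_{\X_r}\le\big(Cn^{\beta/2-\alpha}\big)^n\|u\|_{\X_p}\qquad\text{for all }n\ge1,\ u\in\X_p.$$
\end{proposition}

\begin{proof}
Divide $[1/p,1/r]$ into $n$ equal intervals and apply Lemma \ref{one-step} across each of them. Every step has $q=n/(1/r-1/p)$ and a constant at most $b_n:=C_B\kappa_rq^{\beta/2}$. Start from $[u]_p(t)\le\|u\|_{\X_p}$. After $j-1$ steps the bound is a multiple of $t^{(j-1)\alpha}$, so step $j$ multiplies it by
$$b_nt^\alpha\int_0^1\theta^{j\alpha-1}(1-\theta)^{\alpha-1}\,\d\theta=b_nt^\alpha\,\frac{\Gamma(j\alpha)\Gamma(\alpha)}{\Gamma((j+1)\alpha)}.$$
The product over $j=1,\dots,n$ telescopes, and
$$\|V^nu\|_{\X_r}\le(b_nT^\alpha)^n\,\frac{\Gamma(\alpha)^{n+1}}{\Gamma((n+1)\alpha)}\,\|u\|_{\X_p}.$$
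Here $b_n$ is a constant times $n^{\beta/2}$, and Stirling's formula gives $\Gamma((n+1)\alpha)\ge c^nn^{n\alpha}$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
\emph{Step 1: existence.} Choose $\bar p<r<p<p_0$. Since $v_0\in\X_p$ and $\beta/2<\alpha$, Proposition \ref{powers} shows that $u=\sum_{n\ge0}V^nv_0$ converges in $\X_r\subset\X_{\bar p}$. The operator $V:\X_r\to\X_{\bar p}$ is bounded, so $u=v_0+Vu$. This is \eqref{mild}.

\emph{Step 2: uniqueness.} The difference $w$ of two solutions in $\X_{\bar p}$ satisfies $w=Vw$, hence $w=V^nw$ for every $n$. For $1<r<\bar p$, Proposition \ref{powers} gives $V^nw\to0$ in $\X_r$. Thus $w=0$.
\end{proof}

\section{Appendix: a moment estimate for Gaussian measures}

\begin{lemma}\label{gauss}
Let $Y$ be a centered Gaussian vector in $H$ whose covariance has trace at most $\sigma$, where $\sigma>0$. Then
$$\E e^{|Y|^2/(4\sigma)}\le\sqrt2\qquad\text{and}\qquad\E|Y|^m\le\sqrt2\,(2\sigma m)^{m/2}\quad\text{for all }m>0.$$
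\end{lemma}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of the covariance. The coordinates of $Y$ in an eigenbasis are independent, so
$$\E e^{|Y|^2/(4\sigma)}=\prod_j\Big(1-\frac{\lambda_j}{2\sigma}\Big)^{-1/2}\le\Big(1-\sum_j\frac{\lambda_j}{2\sigma}\Big)^{-1/2}\le\sqrt2.$$
For the second bound, take $z=|Y|^2/(2\sigma m)$ in the inequality $z^{m/2}\le e^{mz/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DaPrato} G. Da Prato, \emph{Kolmogorov Equations for Stochastic PDEs}. Birkh\"auser, Basel, 2004.

\bibitem{DPZ02} G. Da Prato, J. Zabczyk, \emph{Second Order Partial Differential Equations in Hilbert Spaces}. Cambridge University Press, 2002.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, second edition. Cambridge University Press, 2014.

\bibitem{FLR1} F. Flandoli, D. Luo, C. Ricci, A numerical approach to Kolmogorov equation in high dimension based on Gaussian analysis. arXiv:1907.03332.

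\bibitem{FLR2} F. Flandoli, D. Luo, C. Ricci, On the relation between the Girsanov transform and the Kolmogorov equations for SPDEs. arXiv:2006.06189.

\bibitem{GM} B. Goldys, B. Maslowski, The Ornstein--Uhlenbeck bridge and applications to Markov semigroups. arXiv:math/0610386.

\bibitem{KY} A. Kohatsu-Higa, G. Y\^uki, Stochastic formulations of the parametrix method. \emph{ESAIM Probab. Stat.} \textbf{22} (2018), 178--209.

\bibitem{Makhlouf} A. Makhlouf, Representation and Gaussian bounds for the density of Brownian motion with random drift. \emph{Commun. Stoch. Anal.} \textbf{10} (2016), no. 2, Article 2.

\bibitem{Ovs} L. V. Ovsyannikov, A singular operator in a scale of Banach spaces. \emph{Dokl. Akad. Nauk SSSR} \textbf{163} (1965), 819--822.

\bibitem{TT} D. Taguchi, A. Tanaka, Probability density function of SDEs with unbounded and path-dependent drift coefficient. arXiv:1811.07101.

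\bibitem{Yor} M. Yor, \emph{Some Aspects of Brownian Motion, Part II: Some Recent Martingale Problems}. Birkh\"auser, Basel, 1997.

\end{thebibliography}

\end{document}
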